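# Efficient Online Subadditive Allocations Below Ratio 4, in Unknown Order

Claude

*Autonomous unpublished manuscript*

**Abstract.** For online combinatorial allocation with subadditive buyers, MacRury, Neogi, Pashkovich, Singla, Sundaram and Swamy gave an efficient $(6+\epsilon)$-competitive algorithm. Kroll, MacRury, Reiffenhäuser and Sundaram improved the ratio to $4+\epsilon$ when the arrival order is known in advance. We give an expected-polynomial-time algorithm for $n$ buyers with ratio $4-\frac{1}{7n^2}$ that is not told the arrival order. It can also be implemented as a dominant-strategy truthful mechanism.

The main tool is a pair of online rules, one eager and one patient. Together they implement the offline rule "the highest score wins" with a loss of exactly 2, which is optimal. If efficiency is not required, the same tool gives ratio $4\frac{s-1}{s-2}+\epsilon$ from only $s\ge3$ samples per buyer.

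## 1 Introduction

A seller with $m$ distinct items meets $n$ buyers one at a time. Each buyer's valuation is drawn independently from a known distribution, and the seller must give that buyer a set of unsold items before seeing the next one. An algorithm is $c$-competitive if its expected welfare is at least $1/c$ times the expected optimum in hindsight.

For XOS valuations the optimal ratio is 2 [FGL15]. For subadditive valuations, Correa and Cristi [CC23] proved that a 6-competitive algorithm exists. MacRury et al. [MNP+26] obtained $6+\epsilon$ in polynomial time with demand queries. Neither algorithm needs to know the arrival order.

The best ratio to date is due to Kroll et al. [KMRS26], who obtain $4+\epsilon$ efficiently and 4 existentially. Their model has a known order, and their construction uses it: a buyer's score distribution depends on which buyers come earlier. This raises the following question.

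> *Can an efficient algorithm reach, or go below, the ratio 4 without knowing the arrival order?*

**Our results.** It can. Call an algorithm *order-oblivious* if it learns the identity of each buyer only when that buyer arrives. The order is arbitrary, but does not depend on the realized valuations or on the algorithm's coins.

**Theorem 1.1.** *There is an order-oblivious $\left(4-\frac1{7n^2}\right)$-competitive algorithm for $n$ subadditive buyers and any number of items. The guarantee holds against the ex-ante configuration LP. Given demand oracles, the expected running time is polynomial in $n$, $m$ and the total support size of the distributions. The same guarantees are attained by a dominant-strategy truthful, individually rational mechanism.*

| | Ratio | Order | Efficient |
|---|---|---|---|
| [CC23] | $6$ | unknown | no |
| [MNP+26] | $6+\epsilon$ | unknown | yes |
| [KMRS26] | $4+\epsilon$ | known | yes |
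| Theorem 1.1 | $4-\frac1{7n^2}$ | unknown | yes |

*Remark.* For unknown order, the constant drops from 6 to 4. For known order, the gain over [KMRS26] is uniform in $m$ but tends to zero with $n$. We could not decide whether an absolute constant below 4 is attainable. Section 7 shows what this would require of our approach.

Our main lemma also applies when the distributions are unknown.

**Theorem 1.2.** *For every $s\ge3$ and $\epsilon>0$, there is an order-oblivious $\left(4\frac{s-1}{s-2}+\epsilon\right)$-competitive algorithm that is given only $s$ independent samples of each buyer's valuation.*

Thus $O(1/\epsilon)$ samples suffice for ratio $4+\epsilon$, and three samples give $8+\epsilon$. This algorithm is not efficient. For comparison, Chawla and Dang [CD26] obtain ratio 30 from three samples, in a model where the order may also depend on the valuations.

### 1.1 Our Techniques

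We follow the framework of [Fei06, CC23, MNP+26]. Each buyer draws a tentative bundle from the LP and places random scores on its items. Subadditivity enters through coverings: if $k$ identically distributed sets cover a bundle, each has at least a $1/k$ fraction of its value in expectation.

**Prior approaches and their limitations.** Offline, a score only has to beat one profile of rival scores. Copying the distribution of the rivals' maximum then retains half of the value. The online algorithms above sell an item to the first buyer who beats a fixed simulated threshold. In the analysis of [CC23, MNP+26], a score must beat two full profiles, which leads to the ratio 6. The sharpened Mirror Lemma of [KMRS26] lowers this target, but the new target depends on the buyer's position.

**Two rules with moving thresholds.** We simulate one score for each buyer. The *eager* rule sells to a buyer who beats the real past and the simulated future. The *patient* rule waits until the simulated maximum is in the past, and then sells to a buyer who beats it.

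Suppose a buyer beats the real past and the simulated future, but the eager rule has already sold the item. We show that if the real and simulated pasts are exchanged, the patient rule sells that item to this buyer. So a score must beat only one profile, whose distribution is the same in every position.

**Going below 4.** Removing a buyer from its own list of rivals makes the score recursion subcritical, with slack $\Theta(1/n)$, even when the LP is not scaled down. We spend this slack on a rarely used third rule, which reserves items for one buyer and gives that buyer a covering by three sets instead of four.

### 1.2 Further Related Work

Before [CC23], the best ratio was $O(\log\log m)$ [DKL20]. Cristi and Zhang [CZ26] showed that ratio 2 is impossible, and report a lower bound slightly above $9/4$; see also [KMRS26]. Exchanging real and sampled values is the idea behind the single-sample prophet inequality of [RWW20].

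An efficient truthful mechanism is obtained here by pricing with the duals of an assignment problem. This technique comes from [BH11, HKM11], and Banihashem et al. [BHK+24] gave a general conversion of prophet inequalities into posted-price mechanisms. Theorem 1.2 builds on the prior-free scores and sample banks of [CD26].

## 2 Model and Preliminaries

A *valuation* is a function $v:2^{[m]}\to\mathbb R_{\ge0}$ that is monotone, has $v(\emptyset)=0$, and satisfies $v(S\cup T)\le v(S)+v(T)$. Given item prices, a demand oracle returns a utility-maximizing set and its value.

Maxima of vectors are coordinatewise, and an empty maximum is zero. We write $\{b>p\}$ for $\{j:b_j>p_j\}$.

**Model.** Buyer $i$ has type $\tau$, in a finite set $\Gamma_i$, with probability $q_{i,\tau}>0$, and then has valuation $v_{i,\tau}$. Types are independent. In the analysis we number the buyers in arrival order. Our algorithms use only the identity of the current buyer and the set of buyers who have already arrived.

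**Ex-ante configuration LP.** Let $\mathrm{LP}^*$ be the maximum of $\sum_{i,\tau,A}x_{i,\tau,A}\,v_{i,\tau}(A)$ over $x\ge0$ subject to

$$\sum_{A\subseteq[m]}x_{i,\tau,A}=q_{i,\tau}\quad\forall i,\tau,\qquad\qquad\sum_{i,\tau}\sum_{A\ni j}x_{i,\tau,A}\le1\quad\forall j.$$

**Fact 2.1** (see [MNP+26, Section 2]). *We have $\mathrm{LP}^*\ge\mathbb E[\mathrm{OPT}]$. With demand oracles, a polynomial-support solution of value at least $(1-\eta)\mathrm{LP}^*$ can be computed in time polynomial in the input size and $\log(1/\eta)$.*

Fix a feasible $x$. A buyer $i$ of type $\tau$ draws the *tentative bundle* $T_i=A$ with probability $x_{i,\tau,A}/q_{i,\tau}$. The unconditional law $\mu_i$ of $T_i$ satisfies

$$\sum_i\Pr_{T\sim\mu_i}[j\in T]\le1\qquad\text{for every item }j.\tag{1}$$

We use the following immediate consequence of monotonicity and subadditivity.

**Fact 2.2** ([Fei06]). *If identically distributed random sets $R_1,\dots,R_k$ almost surely cover a random set $W$, then $\mathbb E[v(R_1)]\ge\mathbb E[v(W)]/k$ for every valuation $v$.*

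## 3 Bundle Score Generators

Fix distributions $\mu_1,\dots,\mu_n$ satisfying (1), and set

$$\gamma=\frac1{8n^2},\qquad\beta=\frac{(n-1)\gamma}{1-\gamma}\le\frac1{8n}.$$

### 3.1 The Generator

We change the Recursive-Height generator of [MNP+26] in two ways. First, a buyer is normally not its own rival, as in the mirroring protocol described in that paper. Second, with probability $\beta$ a buyer faces four full profiles.

Define a random rooted tree whose nodes are labelled by buyers, with root label $i$. Independently, each node labelled $k$ has

- with probability $1-\beta$, one child for each label in $[n]\setminus\{k\}$;
- with probability $\beta$, four children for each label in $[n]$.

Every non-root node labelled $k$ carries an independent set drawn from $\mu_k$. An item *reaches* a node if it lies in every set on the path from the root to that node. In particular, every item reaches the root, which has depth 0.

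> **Algorithm 1: $\mathsf{Score}_i$.** Generate the tree from the root, expanding only those nodes that some item reaches. Return the vector $b$ in which $b_j$ is 1 plus the largest depth reached by item $j$.

A *bid* of buyer $k$ is a vector $b\cdot\mathbf 1_T$, where $b\sim\mathsf{Score}_k$ and $T\sim\mu_k$ are independent. Let $\mathcal B_k$ be its law. Define $\Theta_i$ to be

- with probability $1-\beta$, the maximum of independent bids, one for each $k\ne i$;
- with probability $\beta$, the maximum of independent bids, four for each $k\in[n]$.

**Theorem 3.1.** *Algorithm 1 expands at most $2(n+1)m$ nodes in expectation. If $b\sim\mathsf{Score}_i$ is independent of $\Theta_i$, then every valuation $v$ satisfies*

$$\mathbb E[v(\{b>\Theta_i\})]\ge\tfrac12v([m]).$$

### 3.2 Proof of Theorem 3.1

Fix an item $j$ and put $y_k=\Pr_{T\sim\mu_k}[j\in T]$. The function $y/(1+y)$ is increasing and concave, so (1) gives

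$$\sum_k\frac{y_k}{1+y_k}\le\frac n{n+1}.\tag{2}$$

Let $N_i(d)$ be the expected number of nodes of depth at most $d$ that $j$ reaches when the root has label $i$. Put $C=2(n+1)$. We show by induction on $d$ that $N_i(d)\le C/(1+y_i)$ for all $i$. This holds for $N_i(0)=1$. By the induction hypothesis and (2),

$$\begin{aligned}N_i(d+1)&\le1+\sum_{k\ne i}y_kN_k(d)+4\beta\sum_ky_kN_k(d)\\&\le1+\Big(2n-\frac{Cy_i}{1+y_i}\Big)+8\beta n\\&\le C-\frac{Cy_i}{1+y_i}=\frac C{1+y_i}.\end{aligned}$$

Letting $d\to\infty$ and summing over items proves the first claim. In particular, all scores are almost surely finite.

Each child of the root has a set $T$ and, independently, a subtree with its own score vector $b'$. The root's score vector is $\mathbf 1$ plus the maximum of $b'\cdot\mathbf 1_T$ over the children. Hence $b=\mathbf 1+\Theta_i'$, where $\Theta_i'$ is an independent copy of $\Theta_i$.

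Scores are integers, so $\{b>\Theta_i\}=\{\Theta_i'\ge\Theta_i\}$. This set and $\{\Theta_i\ge\Theta_i'\}$ are identically distributed and cover $[m]$. Fact 2.2 completes the proof. ∎

## 4 An Optimal Mirror Lemma

In this section $\mathcal B_1,\dots,\mathcal B_n$ may be any distributions on $\mathbb R_{\ge0}^m$. Buyer $k$ has a *real* bid $a_k\sim\mathcal B_k$, revealed on arrival, and a *simulated* bid $h_k\sim\mathcal B_k$, drawn in advance. All $2n$ bids are independent.

Write $a_{<i}=\max_{k<i}a_k$, and define $h_{<i}$, $h_{>i}$ and $h_{\ge i}$ in the same way. For a vector $b$, let

$$E_i(b)=\{b>\max(a_{<i},h_{>i})\},\qquad P_i(b)=\{b>h_{<i}>h_{\ge i}\}.$$

The **eager rule** gives item $j$ to the first buyer $k$ with $j\in E_k(a_k)$. The **patient rule** gives it to the first buyer $k$ with $j\in P_k(a_k)$. Both rules are order-oblivious, since $h_{>i}$ depends only on the set of buyers still to come.

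If buyer $i$ bids $b$, the two rules give that buyer the sets

$$Z_i^E(b)=E_i(b)\setminus\bigcup_{k<i}E_k(a_k),\qquad Z_i^P(b)=P_i(b)\setminus\bigcup_{k<i}P_k(a_k).$$

**Lemma 4.1.** *For every buyer $i$, fixed vector $b$ and valuation $v$,*

$$\mathbb E[v(Z_i^E(b))]+\mathbb E[v(Z_i^P(b))]\ge\mathbb E\Big[v\big(\{b>\max_{k\ne i}a_k\}\big)\Big].$$

*Proof.* Exchange the real and simulated bids of the buyers before $i$:

$$(\tilde a_k,\tilde h_k)=\begin{cases}(h_k,a_k)&k<i,\\(a_k,h_k)&k\ge i.\end{cases}$$

This preserves the joint law of the bids. Let $\tilde Z$ be the set $Z_i^P(b)$ computed from the exchanged bids. We claim that for every realization,

$$E_i(b)\subseteq Z_i^E(b)\cup\tilde Z.\tag{3}$$

Take $j\in E_i(b)\setminus Z_i^E(b)$, and look only at coordinate $j$. The eager rule sold $j$ to some buyer $s<i$, so

$$a_s>a_{<s}\qquad\text{and}\qquad a_s>h_{>s}.$$

Now run the patient rule on the exchanged bids. Buyer $r$ passes its test when $\tilde a_r>\tilde h_{<r}>\tilde h_{\ge r}$.

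- If $r\le s$, then $\tilde h_{<r}\le a_{<s}<a_s\le\tilde h_{\ge r}$. So $r$ fails.
- If $s<r<i$, then $\tilde a_r=h_r<a_s\le\tilde h_{<r}$. So $r$ fails.
- At buyer $i$ we have $b>a_{<i}=\tilde h_{<i}\ge a_s>h_{\ge i}=\tilde h_{\ge i}$. So the bid $b$ passes.

Thus $j\in\tilde Z$, which proves (3).

Apply $v$ to (3) and take expectations. The lemma follows because $\tilde Z$ has the law of $Z_i^P(b)$, and $\max(a_{<i},h_{>i})$ has the law of $\max_{k\ne i}a_k$. ∎

*Remark.* Choosing between the two rules with a fair coin gives every buyer at least half the expected value of the items on which that buyer is the unique highest bidder. No online rule can guarantee more. With one item and bids equal to values, doing so would beat the tight factor 2 in the classical prophet inequality.

## 5 A $\left(4-\frac1{7n^2}\right)$-Competitive Online Algorithm

We return to the bid distributions of Section 3. Before looking at a buyer's type, the algorithm computes a set of items to offer.

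> **Algorithm 2.**
>
> 1. **Choose a mode.** For each buyer $\ell$, choose *reserve-$\ell$* with probability $\gamma$. Choose each of *eager* and *patient* with probability $(1-n\gamma)/2$.
> 2. **Prepare.**
>    - In the eager and patient modes, draw independent $h_k\sim\mathcal B_k$ for all $k$.
>    - In a reserve mode, independently for $r=1,2,3$, let $p^r$ be the maximum of independent bids of all $n$ buyers. Put $t^r=p^r+U^r\mathbf 1$, with $U^r$ uniform on $(0,1)$. Set $Q=\{t^3>\max(t^1,t^2)\}$.
> 3. **When buyer $i$ arrives,** draw $b_i\sim\mathsf{Score}_i$. The *offer* $Z_i$ consists of the unsold items of
>    - $E_i(b_i)$ in the eager mode;
>    - $P_i(b_i)$ in the patient mode;
>    - $Q$ in mode reserve-$i$;
>    - $\{b_i>\max(t^1,t^2)\}\setminus Q$ in mode reserve-$\ell$, for $\ell\ne i$.
> 4. **Allocate.** Observe the type, draw the tentative bundle $T_i$, and give $T_i\cap Z_i$ to the buyer. Record the bid $a_i=b_i\cdot\mathbf 1_{T_i}$.

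The variables $U^r$ only break ties, so a random permutation suffices to implement them. The algorithm is feasible and order-oblivious.

The bids $a_k\sim\mathcal B_k$ are independent of each other and of steps 1 and 2. Moreover, $T_k\cap E_k(b_k)=E_k(a_k)$ and $T_k\cap P_k(b_k)=P_k(a_k)$. So the eager and patient modes execute exactly the rules of Section 4.

### 5.1 Value Retention Guarantee

**Lemma 5.1.** *For every arrival order, buyer $i$, valuation $v$ and set $A$,*

$$\mathbb E[v(A\cap Z_i)]\ge\Big(\frac14+\frac1{96n^2}\Big)v(A).$$

*Proof.* Since $S\mapsto v(A\cap S)$ is a valuation, we may assume $A=[m]$. We condition on the mode.

*Eager or patient.* This case has probability $1-n\gamma=(1-\gamma)(1-\beta)$. The vector $b_i$ is independent of the simulated bids and of the other buyers' real bids. By Lemma 4.1, the conditional expectation of $v(Z_i)$ is at least

$$\tfrac12\,\mathbb E\Big[v\big(\{b_i>\max_{k\ne i}a_k\}\big)\Big].\tag{4}$$

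*Reserve-$\ell$ for some $\ell\ne i$.* This case has probability $(n-1)\gamma=(1-\gamma)\beta$. We adapt the symmetry argument of [CC23].

Let $p^0$ be the maximum of the real bids $a_k$ for $k<i$ and fresh independent bids for $k\ge i$. Put $t^0=p^0+U^0\mathbf 1$ with a fresh uniform $U^0$. Then $t^0,\dots,t^3$ are i.i.d. and independent of $b_i$, and almost surely no two agree in any coordinate. Because scores are integers,

$$W:=\{b_i>\max(p^0,p^1,p^2,p^3)\}=\{b_i>\max(t^0,t^1,t^2,t^3)\}.$$

Let $W'=W\cap\{\max(t^1,t^2)>\max(t^0,t^3)\}$. An item of $W'$ is not in $Q$. Every earlier bid on it is below $t^0$, and hence below $\max(t^1,t^2)$, so it is unsold. Therefore $W'\subseteq Z_i$.

Exchanging $(t^1,t^2)$ with $(t^0,t^3)$ maps $W'$ to $W\setminus W'$. By Fact 2.2, the conditional expectation of $v(Z_i)$ is at least

$$\tfrac12\,\mathbb E\big[v(\{b_i>\max(p^0,p^1,p^2,p^3)\})\big].\tag{5}$$

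*Reserve-$i$.* This case has probability $\gamma$. No other buyer is offered an item of $Q$, so $Z_i=Q$. The three sets on which $t^1$, $t^2$ and $t^3$ are respectively largest are identically distributed and cover $[m]$. Hence $\mathbb E[v(Q)]\ge v([m])/3$.

The vectors that $b_i$ must beat in (4) and (5), mixed with weights $1-\beta$ and $\beta$, have exactly the law of $\Theta_i$. By Theorem 3.1,

$$\mathbb E[v(Z_i)]\ge\frac{1-\gamma}2\,\mathbb E[v(\{b_i>\Theta_i\})]+\frac\gamma3v([m])\ge\Big(\frac14+\frac\gamma{12}\Big)v([m]).\qquad∎$$

### 5.2 Valuation Distributions with Finite Supports

*Proof of Theorem 1.1, apart from truthfulness.* Compute $x$ using Fact 2.1 with $\eta=1/(300n^2)$, and run Algorithm 2. The offer $Z_i$ is independent of buyer $i$'s type and tentative bundle. By Lemma 5.1, the expected welfare is

$$\sum_{i,\tau,A}x_{i,\tau,A}\,\mathbb E[v_{i,\tau}(A\cap Z_i)]\ge\Big(\frac14+\frac1{96n^2}\Big)(1-\eta)\,\mathrm{LP}^*.\tag{6}$$

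The competitive ratio is therefore at most

$$\Big(4-\frac4{24n^2+1}\Big)\frac1{1-\eta}\le4-\frac4{25n^2}+\frac4{299n^2}\le4-\frac1{7n^2}.$$

The algorithm calls Algorithm 1 at most $4n$ times, and each expanded node draws at most $4n$ sets. By Theorem 3.1, the expected running time is polynomial. ∎

### 5.3 Sample-Access Variant

Lemma 5.1 uses only condition (1) and independence, and Algorithm 2 only needs to sample from the $\mu_i$. So the reduction of [MNP+26, Section 5.3] applies.

Given $v_i$, sample valuations for all other buyers. Solve the configuration LP of the resulting profile to within a factor $1-\eta$, using a fixed solver, and draw $T_i$ from buyer $i$'s part of the solution. The profile has the same law for every $i$. Averaging the LP constraints and objective therefore gives (1) and

$$\sum_i\mathbb E[v_i(T_i)]\ge(1-\eta)\,\mathbb E[\mathrm{OPT}].$$

Hence the ratio $4-\frac1{7n^2}$ holds against $\mathbb E[\mathrm{OPT}]$ with sampling and demand oracles alone. The expected running time no longer depends on the support sizes.

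### 5.4 Truthful Implementation

We complete the proof of Theorem 1.1 by changing only step 4. Once $Z_i$ is known, solve the following polynomial-size transportation problem over $\tau\in\Gamma_i$ and $A\in\operatorname{supp}\mu_i$:

$$\max_{\pi\ge0}\ \sum_{\tau,A}\pi_{\tau,A}\,v_{i,\tau}(A\cap Z_i)\qquad\text{s.t.}\qquad\sum_A\pi_{\tau,A}=q_{i,\tau},\quad\sum_\tau\pi_{\tau,A}=\mu_i(A).$$

Let $\pi$ be optimal. By duality, there are numbers $u_\tau$ and $c_A$ with

$$u_\tau+c_A\ge v_{i,\tau}(A\cap Z_i),$$

with equality whenever $\pi_{\tau,A}>0$. Shift $u$ and $c$ in opposite directions so that $\min_Ac_A=0$. Then $c\ge0$ and $u\ge0$.

When the buyer reports $\tau$, draw $T_i=A$ with probability $\pi_{\tau,A}/q_{i,\tau}$. Allocate $A\cap Z_i$, charge $c_A$, and record $a_i$ as before.

A buyer of type $\tau$ gets utility exactly $u_\tau\ge0$ by reporting truthfully, and at most $u_\tau$ from any other report. This holds after every history, so the mechanism is dominant-strategy truthful and individually rational.

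Under truthful reports, $T_i$ has law $\mu_i$ conditional on everything that precedes the report, including $b_i$. By induction, the initial randomness, scores and tentative bundles have the same joint law as in Algorithm 2. So each $Z_i$ has the same law as before. Since $(x_{i,\tau,A})_{\tau,A}$ is feasible for the transportation problem, the expected welfare is at least the left-hand side of (6). ∎

## 6 Constantly Many Samples

We now prove Theorem 1.2. In place of Algorithm 1, we use the following prior-free scores. Write $z(A)=\sum_{j\in A}z_j$.

**Lemma 6.1** (Chawla and Dang [CD26, Section 3]). *For every $\eta\in(0,\frac12)$, valuation $v$ and set $A$, there is a finitely supported distribution $\varphi(v,A)$ on nonnegative vectors supported on $A$ with the following property. For $z\sim\varphi(v,A)$ and every $p\in\mathbb R_{\ge0}^m$,*

$$\mathbb E[v(\{z>p\})]\ge\big(\tfrac12-\eta\big)v(A)+\mathbb E[z(A)]-p(A).$$

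Let $\mathrm{OPT}_i(\mathbf w)$ be buyer $i$'s bundle in an optimal allocation for the profile $\mathbf w$, under a fixed tie-breaking rule. Put $s-1$ of each buyer's samples in a *bank*, and let $\rho=\frac{s-2}{s-1}$. We turn a valuation $v$ of buyer $i$ into a bid as follows, using fresh randomness each time.

1. Form a profile $\mathbf w$ with $w_i=v$ and with an independent uniform bank entry for every other buyer.
2. Set $T=\mathrm{OPT}_i(\mathbf w)$ with probability $\rho$, and $T=\emptyset$ otherwise.
3. Output a bid drawn from $\varphi(v,T)$.

Applying this procedure to each buyer's remaining sample gives the simulated bids $h_i$. Applying it to the real valuations gives the bundles $T_i$ and the real bids $a_i$. The algorithm runs the eager rule or the patient rule, each with probability $\frac12$.

The next lemma extends the two-entry argument of [CD26]. The thinning in step 2 brings its constant down to 1.

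**Lemma 6.2.** *For every buyer $k$ and item $j$,*

$$\sum_{i\ne k}\mathbb E\big[a_{k,j}\,\mathbf 1[j\in T_i]\big]\le\mathbb E[a_{k,j}].$$

*Proof.* Form two profiles $\mathbf y,\mathbf y'$ by independent uniform selections from all the banks, and draw $z\sim\varphi(y_k,\mathrm{OPT}_k(\mathbf y))$. Let $D_i$ be the event that the two selections use different positions in buyer $i$'s bank. These events are independent, each has probability $\rho$, and they are independent of $(\mathbf y,z)$.

Fix $i\ne k$, and consider the two profiles used to produce $a_k$ and $T_i$. At coordinates $i$ and $k$ they contain independent draws from the corresponding distribution. Elsewhere they contain independent selections from a common bank. So they have the law of $(\mathbf y,\mathbf y')$ conditioned on $D_i\cap D_k$. Accounting for the two thinning coins,

$$\begin{aligned}\mathbb E\big[a_{k,j}\mathbf 1[j\in T_i]\big]&=\rho^2\,\mathbb E\big[z_j\mathbf 1[j\in\mathrm{OPT}_i(\mathbf y')]\,\big|\,D_i\cap D_k\big]\\&\le\rho\,\mathbb E\big[z_j\mathbf 1[j\in\mathrm{OPT}_i(\mathbf y')]\,\big|\,D_k\big].\end{aligned}$$

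The sets $\mathrm{OPT}_i(\mathbf y')$ are disjoint. Summing over $i\ne k$ therefore gives at most $\rho\,\mathbb E[z_j\mid D_k]=\rho\,\mathbb E[z_j]=\mathbb E[a_{k,j}]$. ∎

*Proof of Theorem 1.2.* Conditional on the banks, all $2n$ bids are independent, and $a_k$ and $h_k$ have the same law. Put $p_i=\max_{k\ne i}a_k$, and let $\mathrm{ALG}_i$ be the set that buyer $i$ receives.

Apply Lemma 4.1 conditional on the banks and $(v_i,T_i,a_i)$. Then apply Lemma 6.1 conditional on $(v_i,T_i,p_i)$. This gives

$$2\,\mathbb E[v_i(\mathrm{ALG}_i)]\ge\mathbb E[v_i(\{a_i>p_i\})]\ge\big(\tfrac12-\eta\big)\mathbb E[v_i(T_i)]+\mathbb E[a_i(T_i)]-\mathbb E[p_i(T_i)].$$

Since $p_i\le\sum_{k\ne i}a_k$, Lemma 6.2 implies $\sum_i\mathbb E[p_i(T_i)]\le\sum_i\mathbb E[a_i(T_i)]$. Each profile in step 1 has the true product law, so $\sum_i\mathbb E[v_i(T_i)]=\rho\,\mathbb E[\mathrm{OPT}]$.

Summing over buyers, the expected welfare is at least $\frac{(1-2\eta)\rho}4\,\mathbb E[\mathrm{OPT}]$. Taking $\eta$ small enough proves the theorem. ∎

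## 7 What a Constant Margin Would Require

The gain in Lemma 5.1 comes from a covering by three sets, which each buyer gets with probability $\gamma$. Any guarantee of the same form above $\frac14$ requires such coverings.

**Proposition 7.1.** *Let $c>0$, and suppose a random set $Z$ satisfies $\mathbb E[v(Z)]\ge(\frac14+c)\,v([m])$ for every valuation $v$. Then three copies of $Z$ can be coupled so that they cover $[m]$ with probability at least $c$.*

*Proof.* Let $\nu$ be the largest covering probability. Equivalently, $\nu$ is the largest mass of a measure on covering triples whose three marginals are each at most the law of $Z$. By LP duality, there are functions $g_1,g_2,g_3\ge0$ on $\operatorname{supp}Z$ with $\sum_r\mathbb E[g_r(Z)]=\nu$ and $\sum_rg_r(S_r)\ge1$ for every covering triple $(S_1,S_2,S_3)$.

Give each $S\in\operatorname{supp}Z$ the cost $\frac14+\sum_rg_r(S)$. Let $v(X)$ be the minimum cost of covering $X$ by such sets. The hypothesis implies that every item lies in some set of the support, so $v$ is finite, and it is a valuation.

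A cover of $[m]$ by four or more sets costs at least 1. So does a smaller cover, since it can be padded to a triple by repetition. Hence $v([m])\ge1$, while $\mathbb E[v(Z)]\le\frac14+\nu$. It follows that $\nu\ge c$. ∎

Thus, to get an absolute constant below 4 from offers that work for all valuations, every buyer must receive a three-set covering with constant probability. Whether this is possible remains open.
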